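# Regular covers of groups and distinct representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{a_iG_i\}_{i=1}^k$ be a regular cover of a group $G$ by left cosets, with covering multiplicity $m$. Z. W. Sun proved that $k\geqslant m+d(G,\bigcap_{i=1}^kG_i)$ if the $G_i$ are subnormal and each pair of them meets a coprimality or a cyclicity condition. We give a short proof of this theorem in full generality. Hall's marriage theorem distributes cosets among the factors of one composition series, and a descent along that series finds an element outside all these cosets. We also give a short proof of Sun's theorem on minimal $m$-covers by subnormal subgroups.

2020 *Mathematics Subject Classification.* Primary 20D60; Secondary 05D15, 11B25, 20D35.

## 1. Introduction

Throughout the paper $G$ is a group and
$$\mathcal A=\{a_iG_i\}_{i=1}^k\tag{1.1}$$
consists of left cosets of subgroups $G_1,\ldots,G_k$ of $G$. For a subset $I$ of $[1,k]=\{1,\ldots,k\}$ and $x\in G$, put
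$$I^*(x)=\{i\in I:\ x\in a_iG_i\}\quad\text{and}\quad G_I=\bigcap_{i\in I}G_i,$$
with $G_\emptyset=G$. We write $F=\bigcap_{i=1}^kG_i$, and $F_G$ for the core of $F$ in $G$.

The *covering multiplicity* $m(\mathcal A)$ is the least value of $|[1,k]^*(x)|$ for $x\in G$. Given a positive integer $m$, the system (1.1) is an *$m$-cover* of $G$ if $m(\mathcal A)\geqslant m$. An $m$-cover is *minimal* if it loses this property when any coset is removed.

If $H$ is subnormal of finite index in $G$, take a composition series $G=H_0\rhd H_1\rhd\cdots\rhd H_n=H$ and set
$$d(G,H)=\sum_{t=1}^n([H_{t-1}:H_t]-1).\tag{1.2}$$
By the Jordan–Hölder theorem the choice of series is immaterial. The Mycielski function $f$ is determined by $f(ab)=f(a)+f(b)$ and $f(p)=p-1$ for primes $p$. Since $f(q)\leqslant q-1$ for every positive integer $q$, we have $d(G,H)\geqslant f([G:H])$.

Š. Znám [Zn75] conjectured that $k\geqslant1+f([G:F])$ for minimal 1-covers of $G=\mathbb Z$, and R. J. Simpson [Si85] proved it. M. A. Berger, A. Felzenbaum and A. S. Fraenkel [BFF] obtained the same bound for normal subgroups of a group of squarefree order. Z. W. Sun [S06] extended both results, using the following notion.

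*Definition* 1.1. The system (1.1) is a *regular cover* of $G$ if for each proper subset $I$ of $[1,k]$, the empty set included, there is a $g\in G$ such that
$$I^*(g)\neq[1,k]^*(x)\quad\text{for all }x\in G.\tag{1.3}$$

A minimal $m$-cover is regular, since one can choose $g$ with $|I^*(g)|<m$. For any regular cover the index $[G:F]$ is finite (Lemma 2.1 below).

Our purpose is to give a simple proof of the main theorem of [S06], which is Theorem 1.3 there.

**Theorem 1.1** (Z. W. Sun). *Let* (1.1) *be a regular cover of a group $G$. Suppose that every pair $i,j\in[1,k]$ satisfies at least one of the following conditions.*

(a) *$G_i$ and $G_j$ are subnormal in $G$, and $[G:G_i]$ is coprime to $[G_i:G_i\cap G_j]$.*

(b) *$G_i$ and $G_j$ are normal in $G$, and $G/(G_i\cap G_j)$ is cyclic.*

*Then*
$$k\geqslant m(\mathcal A)+d(G,F).\tag{1.4}$$

Condition (b) always holds in a cyclic group, and (a) holds for normal Hall subgroups of a finite group. In these two cases, therefore, a minimal $m$-cover has $k\geqslant m+f([G:F])$.

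*Remark* 1.1. The only earlier proof of the full theorem that we know is that of [S06]. It proceeds by induction on $[G:F]$. It first shows that every coset of a suitable maximal normal subgroup contains a member of $\mathcal A$ ([S06, Theorem 2.2], which rests on several further lemmas). It then breaks $\mathcal A$ into successive minimal covers of smaller subgroups, and checks and applies the induction hypothesis for each. Our proof works with the given cover and one arbitrary composition series. Apart from elementary group theory it needs only the following classical result.

**Hall's Theorem** ([H35]). *A finite list of finite sets has a system of distinct representatives if and only if, for each $s$, the union of any $s$ of its terms has at least $s$ elements.*

*Remark* 1.2. The idea of using matchings comes from the proof of Tarsi's lemma on minimally unsatisfiable formulas; see R. Aharoni and N. Linial [AL]. It has been extended to covers of a product of finite sets by subcubes by O. Kullmann [Ku11] and by Y. Filmus et al. [FH]. Kullmann's "lean" clause-sets play the role of regular covers. The connection with [BFF] is pointed out in [KZ, Section 1.4.1], and an inductive proof for product sets appears in [BB, Appendix A]. Our contribution is Lemmas 2.3 and 2.4. They let the matching argument run in a possibly nonsolvable group with no product structure at hand, and they also yield the term $m(\mathcal A)$.

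The second theorem of [S06] (Theorem 1.4 there) has a short proof too, independent of that of Theorem 1.1.

**Theorem 1.2** (Z. W. Sun). *Let $\{G_i\}_{i=1}^k$ be a minimal $m$-cover of a group $G$ by subnormal subgroups. Then some composition series from $F$ to $G$ has all its factors of prime order, and every perfect subgroup of $G$ lies in $F$.*

For $m=1$ and normal subgroups this goes back to M. A. Brodie, R. F. Chamberlain and L.-C. Kappe [BCK].

Section 2 contains the lemmas needed for Theorem 1.1, and both theorems are proved in Section 3.

## 2. Lemmas on Regular Covers and Composition Series

We shall use three standard facts. A subnormal subgroup meets any subgroup $L$ in a subnormal subgroup of $L$. Finite intersections of subnormal subgroups are subnormal. Surjective homomorphisms preserve subnormality.

The first lemma is part of [S06, Theorem 2.1], and its finiteness assertion goes back to B. H. Neumann [N54]. We include the argument for completeness.

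**Lemma 2.1.** *Let* (1.1) *be a regular cover of $G$. For each proper subset $I$ of $[1,k]$, some left coset of $G_I$ lies in $\bigcup_{j\notin I}a_jG_j$. Moreover, $[G:F]<\infty$.*

*Proof.* Take $g$ as in (1.3). If $x\in gG_I$, then $I^*(x)=I^*(g)\neq[1,k]^*(x)$, so $x\in a_jG_j$ for some $j\notin I$. This proves the first assertion.

Each set $gG_I\cap a_jG_j$ is empty or a left coset of $G_{I\cup\{j\}}$, whence $[G_I:F]\leqslant\sum_{j\notin I}[G_{I\cup\{j\}}:F]$. By downward induction on $|I|$, every $[G_I:F]$ is finite. $\square$

In the rest of this section, *$G$ is finite and every pair $i,j\in[1,k]$ satisfies* (a) *or* (b). In particular, all the $G_i$ and $F$ are subnormal in $G$. For a prime $p$, let $E_p(L)$ be the set of $p$-elements (elements of $p$-power order) of a group $L$.

**Lemma 2.2.** *For each prime $p$, the sets $E_p(G_1),\ldots,E_p(G_k)$ are totally ordered by inclusion.*

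*Proof.* If $K$ is subnormal in a finite group $L$ and $p\nmid[L:K]$, then $E_p(L)\subseteq K$. This is clear when $K$ is normal, and follows in general by going down a subnormal series.

Let $D=G_i\cap G_j$. If $p\nmid[G_i:D]$, then $E_p(G_i)\subseteq D\subseteq G_j$. Now suppose that $p\mid[G_i:D]$. In case (a) we have $p\nmid[G:G_i]$, so $E_p(G_j)\subseteq E_p(G)\subseteq G_i$. In case (b) the subgroups $G_i/D$ and $G_j/D$ meet trivially in a cyclic group, so their orders are coprime. Thus $p\nmid[G_j:D]$, and $E_p(G_j)\subseteq D\subseteq G_i$. $\square$

Fix any composition series $G=H_0\rhd H_1\rhd\cdots\rhd H_n=F$. For $t\in[1,n]$ put
$$q_t=[H_{t-1}:H_t],\qquad J_t=\{i\in[1,k]:\ G_i\cap H_{t-1}\subseteq H_t\},\qquad K_t=H_{t-1}\cap\bigcap_{i\notin J_t}G_i.$$

**Lemma 2.3.** *For each $t\in[1,n]$ we have $K_tH_t=H_{t-1}$ and $J_t\neq\emptyset$.*

*Proof.* Let $p$ be a prime dividing the order of the simple group $S=H_{t-1}/H_t$. Among $G$ and the $G_i$ with $i\notin J_t$, let $L$ be one with the fewest $p$-elements. By Lemma 2.2, $E_p(L\cap H_{t-1})\subseteq K_t$.

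The image of $L\cap H_{t-1}$ in $S$ is subnormal and nontrivial, hence equal to $S$. So every $p$-element of $S$ lifts to a $p$-element of $L\cap H_{t-1}$, which lies in $K_t$. As the simple group $S$ is generated by its $p$-elements, $K_t$ maps onto $S$.

Finally, $J_t=\emptyset$ would give $K_t=F\subseteq H_t$, contrary to what we have just shown. $\square$

**Lemma 2.4.** *Let $T\subseteq[1,n]$ and $I=[1,k]\setminus\bigcup_{t\in T}J_t$. For each $t\in T$, let $B_t$ be a subset of $J_t$ with $|B_t|<q_t$. Then every left coset of $G_I$ has an element outside $\bigcup_{t\in T}\bigcup_{i\in B_t}a_iG_i$.*

*Proof.* Given $x_0\in G$, we choose $x_1,\ldots,x_n$ in turn. If $t\notin T$, put $x_t=x_{t-1}$.

If $t\in T$, split $x_{t-1}H_{t-1}$ into $q_t$ left cosets of $H_t$. For $i\in B_t$ the set $a_iG_i$ meets at most one of them, because any $y,z\in a_iG_i\cap x_{t-1}H_{t-1}$ satisfy $y^{-1}z\in G_i\cap H_{t-1}\subseteq H_t$. As $|B_t|<q_t$, one of the $q_t$ cosets is disjoint from $\bigcup_{i\in B_t}a_iG_i$. By Lemma 2.3 we can write this coset as $x_tH_t$ with $x_t\in x_{t-1}K_t$.

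Since $K_t\subseteq G_I$ for $t\in T$, we have $x_n\in x_0G_I$. Since $x_s\in x_{s-1}H_{s-1}$ for all $s$, we also have $x_n\in x_tH_t$ for every $t$. Thus $x_n$ is the required element of $x_0G_I$. $\square$

## 3. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem* 1.1. By Lemma 2.1 the group $G/F_G$ is finite. Passing to this quotient changes neither the hypotheses nor the terms of (1.4). So we may assume that $G$ is finite and use the notation of Section 2.

Form a list consisting of $q_t-1$ copies of $J_t$ for each $t\in[1,n]$. By (1.2) it has $d(G,F)$ terms. We claim that it has a system of distinct representatives.

Suppose not, and take a minimal sublist that has no such system. Let $s$ be its length and $J$ the union of its terms. Then $J\neq\emptyset$ by Lemma 2.3, and $|J|<s$ by Hall's Theorem and minimality. Delete one term. The other $s-1$ terms have distinct representatives, and these must exhaust $J$.

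Let $T$ be the set of those $t$ that contribute a term to the sublist before the deletion. For $t\in T$, let $B_t$ consist of the representatives given to the copies of $J_t$. Then $|B_t|<q_t$ and
$$\bigcup_{t\in T}B_t=J=\bigcup_{t\in T}J_t.$$
Put $I=[1,k]\setminus J$, a proper subset of $[1,k]$. By Lemma 2.4, no left coset of $G_I$ lies in $\bigcup_{j\notin I}a_jG_j$. This contradicts Lemma 2.1, and the claim follows.

Now choose distinct representatives for the whole list, and let $B_t$ consist of those given to the copies of $J_t$. Lemma 2.4 with $T=[1,n]$ provides an element of $G$ outside $d(G,F)$ of the $k$ cosets. Hence $m(\mathcal A)\leqslant k-d(G,F)$. $\square$

*Remark* 3.1. Besides subnormality, conditions (a) and (b) entered only through Lemma 2.2. In case (b) we used only that $[G_i:G_i\cap G_j]$ and $[G_j:G_i\cap G_j]$ are coprime. So the same proof gives (1.4) for any regular cover by cosets of subnormal subgroups such that
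$$[G:G_i\cap G_j]=\operatorname{lcm}([G:G_i],[G:G_j])\quad\text{for all }i,j\in[1,k].$$
Some restriction is needed. For an odd prime $p$, the $p+1$ subgroups of order $p$ in $C_p\times C_p$ form a minimal 1-cover that violates (1.4) (see [LS, Example 1.1]).

For Theorem 1.2 we need one more lemma. Its statement is close to results in [BCK], and its proof imitates prime avoidance in commutative algebra.

**Lemma 3.1.** *Let $M=\langle x\rangle R$ be a finite group, where $R$ is a perfect normal subgroup of $M$. Then some $y\in xR$ lies in no proper subnormal subgroup of $M$.*

*Proof.* Choose $y\in xR$ lying in as few maximal normal subgroups of $M$ as possible. It suffices to show that $y$ lies in none.

Suppose that $y$ lies in a maximal normal subgroup $N$, and let $N_1,\ldots,N_s$ be those that do not contain $y$. Each $N_l$ maps onto $M/N$. So does $R$, because $M=\langle y\rangle R$; hence $M/N$ is perfect. It follows that if two normal subgroups $U$ and $V$ map onto $M/N$, then so does $U\cap V\supseteq[U,V]$.

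Therefore $R\cap N_1\cap\cdots\cap N_s$ contains some $z\notin N$. Then $yz\in xR$ lies in none of $N,N_1,\ldots,N_s$, which contradicts the choice of $y$. $\square$

*Proof of Theorem* 1.2. By Lemma 2.1 the group $G/F_G$ is finite, and both assertions follow if it is solvable. So we may assume that $G$ is finite with $F_G$ trivial. We must show that the last term $R$ of the derived series of $G$ is trivial.

Fix $i\in[1,k]$. By minimality, some $x\in G_i$ lies in exactly $m$ members of the cover. As in [S06], consider $M=\langle x\rangle R$, and take $y$ from Lemma 3.1. If $y\in G_j$, then the subnormal subgroup $G_j\cap M$ of $M$ equals $M$, and in particular $x\in G_j$. At least $m$ members of the cover contain $y$, so they are exactly the members containing $x$. Thus $y\in G_i$, and $R\subseteq M\subseteq G_i$.

As $i$ was arbitrary and $R$ is normal in $G$, we conclude that $R\subseteq F_G$, so $R$ is trivial. $\square$

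## References

[AL] R. Aharoni and N. Linial, *Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas*, J. Combin. Theory Ser. A **43** (1986), 196–204.

[BB] P. Balister, B. Bollobás, R. Morris, J. Sahasrabudhe and M. Tiba, *The structure and number of Erdős covering systems*, arXiv:1904.04806.

[BFF] M. A. Berger, A. Felzenbaum and A. S. Fraenkel, *Covers of product sets and the Korec–Znám result*, European J. Combin. **9** (1988), 131–138.

[BCK] M. A. Brodie, R. F. Chamberlain and L.-C. Kappe, *Finite coverings by normal subgroups*, Proc. Amer. Math. Soc. **104** (1988), 669–674.

[FH] Y. Filmus, E. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. Smal and M. Vinyals, *Irreducible subcube partitions*, arXiv:2212.14685.

[H35] P. Hall, *On representatives of subsets*, J. London Math. Soc. **10** (1935), 26–30.

[Ku11] O. Kullmann, *Constraint satisfaction problems in clausal form*, arXiv:1103.3693.

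[KZ] O. Kullmann and X. Zhao, *Bounds for variables with few occurrences in conjunctive normal forms*, arXiv:1408.0629.

[LS] G. Lettl and Z. W. Sun, *On covers of abelian groups by cosets*, Acta Arith. **131** (2008), 341–350.

[N54] B. H. Neumann, *Groups covered by finitely many cosets*, Publ. Math. Debrecen **3** (1954), 227–242.

[Si85] R. J. Simpson, *Regular coverings of the integers by arithmetic progressions*, Acta Arith. **45** (1985), 145–152.

[S06] Z. W. Sun, *Finite covers of groups by cosets or subgroups*, Internat. J. Math. **17** (2006), 1047–1064.

[Zn75] Š. Znám, *On properties of systems of arithmetic sequences*, Acta Arith. **26** (1975), 279–283.
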